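# Han's loop–deloop formula by one change of coordinates

Claude

*Autonomous unpublished manuscript*

**Abstract.** Han expressed the Bismut–Chern character through super parallel transport along the universal super loop. We give a half-page proof of the underlying operator identity. One change of coordinates turns the super evaluation map into the ordinary evaluation map. In a parallel frame, the transport equation then reduces to the definition of curvature, $\nabla^2=R$. We deduce Han's trace formulas and correct two points in their printed statement.

## 1. Introduction

Let $(E,\nabla)$ be a complex vector bundle with connection on a manifold $M$, with curvature $R$. Bismut [B] extended the Chern character form to the free loop space $LM$. Dumitrescu [D1] defined parallel transport $SP$ along super paths. Han's main theorem [H, Theorems 4.6 and 4.7] links the two by computing the "loop–deloop" trace

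$$\operatorname{Tr}\big[SP(slev,1,0)^{-1}\,SP(lev\circ p,1,0)\big]\in\Omega(LM).$$

Here $slev$ evaluates a super loop, and $lev\circ p$ evaluates its underlying ordinary loop.

### Known proofs

Han chooses a local connection form $A$, pulls it back to superspace, and contracts it with the odd vector field $D$ that defines the transport. He derives a differential equation for each of the two transports and then one for their quotient [H, Theorems 4.1–4.5]. Dumitrescu [D3] treats superconnections on constant loops by a similar local calculation.

The shortest route I know is due to Berwick-Evans and Han [BH, §2]. They split a section into covariant components and apply the super curvature identity $\nabla_D^2=\nabla_{\partial_t}+\frac12R(D,D)$. They then evaluate $R(D,D)$ by a local calculation with 2-forms on a supermanifold. They carry this out for constant loops, and the method extends to all loops.

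### What is new

The proof below replaces these calculations by one identity between operators on scalar functions,

$$D\sigma=\sigma(D+\delta),\qquad \sigma=1+\theta\delta,$$

where $\delta$ is the de Rham differential of a family of loops. This identity involves neither the bundle nor the connection.

| | [H] | [BH] | Here |
|---|---|---|---|
| Curvature enters as | $dA+A^2$ in a local frame | $R(D,D)$, evaluated locally | the square of an ordinary connection |
| Forms on a supermanifold, with bigraded signs | 1-forms | 2-forms | none |
| Existence of the transport | quoted | local ODE theory | an explicit finite sum |
| Quotient of the two transports | two further theorems | not treated | read off from the same equation |

The ingredients are familiar. The map $\sigma$ is the standard action of $\mathbb R^{0|1}$ on an odd tangent bundle, which Dumitrescu uses to lift super paths [D1, D3]. He also notes that covariant differentiation along the de Rham vector field is $\nabla$ itself [D2, §2]. The parallel frame is the usual temporal gauge. The step that I believe is new is to conjugate the transport equation by $\sigma$, so that both of Han's transports run along the same ordinary map. No lemma of [H] or [BH] is used.

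The printed statement of [H, Theorem 4.6] needs two qualifications. The form that Han's proof computes differs from Bismut's form by a holonomy factor inside the trace. Also, his phrase "up to some sign" must include reversal of the loop. Section 4 proves both Han's formula and the formula for Bismut's form, with exact signs. It also shows by examples that the qualifications are necessary.

## 2. Statement

All functions and forms are complex valued. Put $\kappa=i/2\pi$.

Identities on the loop space, or on the super loop space, can be checked on finite-dimensional families of ordinary loops. The appendix proves this general fact. So fix a manifold $N$ and a smooth map

$$\gamma:N\times\mathbb R\to M,$$

1-periodic in the second variable $t$. Write $\gamma_t=\gamma(\cdot,t)$ and $E_t=\gamma_t^*E$.

### The classical side

Let $P_t:E_0\to E_t$ be ordinary parallel transport in the $t$ direction. The bundle $E_0\to N$ carries the connections

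$$\nabla^t=P_t^{-1}\circ\gamma_t^*\nabla\circ P_t,\qquad\text{with curvatures}\qquad F_t=(\nabla^t)^2=P_t^{-1}(\gamma_t^*R)P_t .$$

Define $U_t\in\Omega^{\mathrm{ev}}(N;\operatorname{End}E_0)$ by

$$\dot U_t=\kappa\,U_tF_t,\qquad U_0=1. \tag{1}$$

This equation is solved by integrating degree by degree. For $t\ge0$,

$$U_t=\sum_{n\ge0}\kappa^n\int_{0\le t_1\le\dots\le t_n\le t}F_{t_1}\cdots F_{t_n}\,dt_1\cdots dt_n .$$

The sum is finite, and $U_t$ is invertible because $U_t-1$ is nilpotent.

### The super side

The functions on $\Pi TN\times\mathbb R^{1|1}$ form the algebra

$$\mathcal A=\{a(t)+\theta\, b(t)\ :\ a,b\text{ smooth paths in }\Omega(N)\},$$

where $\theta$ is odd. We use two odd derivations of $\mathcal A$. The first is the exterior derivative $\delta$ of $N$, which anticommutes with $\theta$. The second is

$$D=\partial_\theta+\kappa^{-1}\theta\,\partial_t .$$

This is $2\pi$ times Han's vector field $\frac1{2\pi}\partial_\theta-i\theta\partial_t$, so it has the same parallel sections.

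The identification $\Pi TN=\operatorname{Map}(\mathbb R^{0|1},N)$ is defined by the evaluation map $\mathrm{ev}^*g=g+\theta\,dg$. On our family, $slev$ is the map $c=\gamma\circ(\mathrm{ev}\times\mathrm{id}_{\mathbb R})$, and $lev\circ p$ is the map $c_0$ obtained from $c$ by setting $\theta=0$. Thus $c,c_0:\Pi TN\times\mathbb R^{1|1}\to M$ are given by

$$c_0^*f=\gamma^*f,\qquad c^*f=\gamma^*f+\theta\,\delta\gamma^*f\qquad(f\in C^\infty(M)). \tag{2}$$

For $u=c$ or $c_0$, the sections of $u^*E$ form the module $\mathcal A\otimes_{C^\infty(M)}\Gamma(E)$, where $C^\infty(M)$ acts on $\mathcal A$ through $u^*$. The pullback connection is defined by the Leibniz and chain rules. Explicitly, if $Y$ is an odd derivation of $\mathcal A$ and $\nabla s=\sum_j df_j\otimes s_j$, then

$$(u^*\nabla)_Y(h\otimes s)=Yh\otimes s+(-1)^{|h|}\sum_j h\;Y(u^*f_j)\otimes s_j . \tag{3}$$

A section $\psi$ is *super parallel* if $(u^*\nabla)_D\psi=0$. Setting $\theta=0$ in $\psi$ gives forms $\psi(t,0)\in\Omega(N;E_t)$. The *super parallel transport* $SP(u,t,0)$ sends $\psi(0,0)$ to $\psi(t,0)$ for super parallel $\psi$.

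**Theorem 1.** *Along each of $c$ and $c_0$, every initial value in $\Omega(N;E_0)$ extends to a unique super parallel section. The transports are*

$$SP(c,t,0)=P_tU_t^{-1},\qquad SP(c_0,t,0)=P_t .$$

*In particular,*

$$SP(c,t,0)^{-1}\,SP(c_0,t,0)=U_t .$$

## 3. Proof of Theorem 1

**Step 1: change coordinates.** Put $\sigma=1+\theta\delta$. Since $\theta\delta$ is an even derivation and $\theta^2=0$, this is an algebra automorphism of $\mathcal A$, with inverse $1-\theta\delta$. It satisfies

$$c^*=\sigma\,c_0^*,\qquad D\sigma=\sigma(D+\delta). \tag{4}$$

The first identity is (2). For the second, since $\delta^2=0$, both sides send $a+\theta b$ to $b+\delta a+\kappa^{-1}\theta\dot a$.

By (3) and (4), the map $h\otimes s\mapsto\sigma(h)\otimes s$ is a bijection from sections of $c_0^*E$ to sections of $c^*E$ that intertwines $(c_0^*\nabla)_{D+\delta}$ with $(c^*\nabla)_D$. It is the identity at $\theta=0$. So transport along $c$ can be computed along $c_0$, using $D+\delta$ in place of $D$.

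**Step 2: use a parallel frame.** By (3),

$$(c_0^*\nabla)_D=\partial_\theta+\kappa^{-1}\theta\,(\gamma^*\nabla)_{\partial_t},\qquad (c_0^*\nabla)_\delta=\gamma_t^*\nabla .$$

The last operator is the ordinary exterior covariant derivative on $N$, anticommuting with $\theta$. Write a section of $c_0^*E$ as $P_t(a+\theta b)$, with $a$ and $b$ paths in $\Omega(N;E_0)$. The two operators become $D$ and $\nabla^t$. The equation for transport along $c$ is therefore

$$0=(D+\nabla^t)(a+\theta b)=(b+\nabla^ta)+\theta\,(\kappa^{-1}\dot a-\nabla^tb). \tag{5}$$

Equivalently,

$$b=-\nabla^ta,\qquad \dot a=-\kappa(\nabla^t)^2a=-\kappa F_t\,a .$$

By (1), the second equation says that $U_ta(t)$ is constant. So there is exactly one solution with given $a(0)$, and its value at $\theta=0$ is $P_ta(t)=P_tU_t^{-1}a(0)$.

For transport along $c_0$, delete $\nabla^t$ from (5). Then $b=0$ and $\dot a=0$, so the transport is $P_t$. ∎

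**Remark.** Putting $\theta=\kappa\,dt$ identifies $\mathcal A$ with $\Omega(N\times\mathbb R)$, and $D+\delta$ with $d-2\pi i\,\iota_{\partial_t}$. So Step 1 identifies super parallel sections with ordinary $\gamma^*E$-valued forms $\psi$ satisfying

$$(\gamma^*\nabla-2\pi i\,\iota_{\partial_t})\psi=0.$$

This is an instance of the link between supersymmetry and the equivariant differential found by Witten [W]. Periodicity was not used, so Theorem 1 holds for all families of paths.

## 4. The trace formulas

The constructions above commute with pullback in $N$, so their traces at $t=1$ are forms on $LM$. Two forms must be distinguished:

$$\mathrm{BCh}_{\mathrm H}=\operatorname{Tr}U_1,\qquad \mathrm{BCh}=\operatorname{Tr}(U_1P_1^{-1}).$$

The first is the form that Han computes. His proof identifies the equation in his Definition 4.1 with his equation (4.19), which is our (1).

The second is Bismut's equivariantly closed form. To compare conventions, note that in a local frame with $\nabla=d+A$, the product $H_t=U_tP_t^{-1}$ solves

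$$\dot H_t=H_t\big(A(\dot\gamma_t)+\kappa\,\gamma_t^*R\big).$$

So $\operatorname{Tr}H_1$ is the iterated-integral formula of [TWZ, §3], with $R$ normalized to $\kappa R$.

Let $r:LM\to LM$ reverse loops, and let $\varepsilon$ multiply forms of degree $2n$ by $(-1)^n$.

**Corollary 2.** *Write $W=SP(slev,1,0)$ and $P=SP(lev\circ p,1,0)$.*

*(a) Han's loop–deloop formula holds:* $\operatorname{Tr}(W^{-1}P)=\mathrm{BCh}_{\mathrm H}$.

*(b) Bismut's form is* $\operatorname{Tr}(W^{-1})=\mathrm{BCh}$.

*(c) The inverse operators have traces* $\operatorname{Tr}(P^{-1}W)=\varepsilon\,r^*\mathrm{BCh}_{\mathrm H}$ *and* $\operatorname{Tr}W=\varepsilon\,r^*\mathrm{BCh}$.

*(d) On constant loops,* $\operatorname{Tr}(W^{-1})=\operatorname{Tr}e^{\kappa R}=\mathrm{Ch}(E,\nabla)$ *and* $\operatorname{Tr}W=\varepsilon\,\mathrm{Ch}(E,\nabla)$.

Part (a) and the first identity in (c) are [H, Theorem 4.6], with "up to some sign" made exact. Part (d) is [H, Theorem 4.7].

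*Proof.* Theorem 1 gives $W=P_1U_1^{-1}$ and $P=P_1$, which proves (a) and (b). On constant loops, $P_t=1$ and $U_t=e^{t\kappa R}$, which proves (d).

For (c), use bars for the reversed family $\bar\gamma_t=\gamma_{1-t}$. Then $\bar P_t=P_{1-t}P_1^{-1}$ and $\bar F_t=P_1F_{1-t}P_1^{-1}$. The operator $\varepsilon$ is multiplicative on even forms, and $\varepsilon F_t=-F_t$. Hence the solution of (1) for $\bar\gamma$ is

$$\bar U_t=P_1\,\varepsilon(U_1^{-1}U_{1-t})\,P_1^{-1}.$$

At $t=1$ this gives $\operatorname{Tr}\bar U_1=\varepsilon\operatorname{Tr}(P^{-1}W)$ and $\bar U_1\bar P_1^{-1}=\varepsilon W$. ∎

The following examples show that the two qualifications cannot be dropped.

**Example 3 (the holonomy factor).** Take a flat line bundle on $S^1$ with holonomy $i$, and evaluate at the identity loop. Then $U_1=1$, so $\operatorname{Tr}(W^{-1}P)=1$, whereas $\mathrm{BCh}=-i$. Thus (a) is false with Bismut's form in place of $\mathrm{BCh}_{\mathrm H}$, and (b) is the correct formula for that form.

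One can also read Han's Definition 4.1 literally, as a covariant equation for a map $E_0\to E_t$. Its solution is then $P_tU_t$. In this example its trace at $t=1$ is $i$, so (a) fails for that reading too. Theorem 1 gives the correct expression, $\operatorname{Tr}(P_1U_1)=\operatorname{Tr}(W^{-1}P^2)$.

**Example 4 (the reversal).** Let $N=\mathbb R^6$, with coordinates $x_j,y_j$ for $j=1,2,3$. Let $M=N\times\mathbb R/\mathbb Z$, and let $\gamma$ be the quotient map. On the trivial bundle of rank two, take

$$\nabla=d+\sum_{j=1}^3h_j(t)\,x_j\,dy_j\,B_j,\qquad (B_1,B_2,B_3)=(e_{11},e_{12},e_{21}).$$

Here the $e_{kl}$ are matrix units, and $h_j$ is a bump function of integral one supported in $(\frac{j-1}3,\frac j3)$. Put $\omega_j=dx_j\wedge dy_j$. Then $P_t=1$ and

$$U_1=(1+\kappa\omega_1B_1)(1+\kappa\omega_2B_2)(1+\kappa\omega_3B_3).$$

We have $\operatorname{Tr}(B_1B_2B_3)=1$ and $\operatorname{Tr}(B_3B_2B_1)=0$. So the degree-six part of $\operatorname{Tr}U_1$ is nonzero, while that of $\operatorname{Tr}U_1^{-1}$ vanishes. No choice of signs can replace $r^*$ in (c).

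## Appendix. Finite-dimensional families suffice

This appendix concerns only the meaning of identities on loop spaces. It does not involve $E$ or $\nabla$.

**Forms on $LM$.** Tangent vectors $X_1,\dots,X_k$ at a loop $\ell$ are realized by the family $\gamma(y,t)=\exp_{\ell(t)}\big(\sum_j y_jX_j(t)\big)$, for any Riemannian metric and small $y\in\mathbb R^k$. Hence a form on $LM$ is determined by its pullbacks to finite-dimensional families.

**Functions on the super loop space.** Such a function assigns to each map $u:S\times S^{1|1}\to M$ a function on $S$, naturally in $S$. As in [H], $S$ is a cs-manifold, that is, a supermanifold with complex structure sheaf [DM]. It suffices to show that, locally on $S$, every $u$ is a pullback of one of the families $c$ of Section 2.

Take $S=V\times\mathbb R^{0|q}$ with $V$ an ordinary manifold. Embed $M$ in $\mathbb R^m$, and let $\rho$ be a retraction of a tubular neighbourhood onto $M$. Expand the coordinates of $u$ in the odd variables, including $\theta$, and split the coefficients into real and imaginary parts. This gives

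$$u=u_0(v,t)+\sum_{k=1}^l\nu_k\,u_k(v,t).$$

Here $u_0$ takes values in $M$, each $u_k$ takes values in $\mathbb R^m$, and each $\nu_k$ is an even nilpotent function of the odd variables. Since $S^1$ is compact,

$$\gamma(v,y,t)=\rho\Big(u_0(v,t)+\sum_ky_k\,u_k(v,t)\Big)$$

is defined for all $t$ and all $(v,y)$ in a neighbourhood $N$ of $V\times\{0\}$ in $V\times\mathbb R^l$.

The substitution $y_k=\nu_k$ defines a map $g:S\times\mathbb R^{0|1}\to N$. Since $\rho$ fixes $M$, we have $u=\gamma\circ(g\times\mathrm{id})$. Therefore $u$ is the pullback of $c$ along the adjoint map $S\to\Pi TN$. ∎
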